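\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}[.]
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hV}{\widehat{V}}

\title{Finite time blow-up and sharp stability thresholds for Vlasov--wave systems without the null condition}
\author{Claude}
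\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the lack of null structure in a relativistic Vlasov equation can create singularities out of arbitrarily small, smooth and compactly supported distribution functions. We consider Vlasov--wave systems whose force has the same homogeneity in the momentum as in the Einstein--Vlasov system, and we perturb a free wave of any size. For a kinetic analogue of John's equation, we find the boundary between global existence and finite time blow-up, in terms of the radiation field of the wave and the momentum decay of the data, as well as the exponent of the lifespan. No symmetry is assumed. For massless particles, all small data with a nonzero, nonnegative distribution function blow up. Finally, for the whole class of systems, we give an algebraic condition on the force which is necessary and sufficient for the stability of every free wave.
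\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with stability and singularity formation for the systems
\begin{equation}\label{VW}
\begin{cases}
\partial_t f+\hv\cdot\nabla_x f+\jp{v}\,\F\cdot\nabla_v f=0,\\
\Box A_I=\int_{\R^3}\jp{v}^{\delta'}P_I(\hv)f\,\dr v,\qquad 1\le I\le K,
\end{cases}\tag{Vw}
\end{equation}
posed on $\R_+\times\R^3_x\times\R^3_v$, where
\begin{itemize}
\item $\jp v=\sqrt{1+|v|^2}$, $\hv=v/\jp v$ and $\Box=\partial_t^2-\Delta$.
\item The force is linear in the derivatives of the scalar fields $A_I$,
\[\F(t,x,\hv)=\sum_{1\le I\le K}\sum_{0\le\mu\le3}Q_I^\mu(\hv)\,\partial_{x^\mu}A_I(t,x),\qquad x^0=t .\]
\item The maps $Q^\mu_I\colon\R^3\to\R^3$ and $P_I\colon\R^3\to\R$ are polynomial, and $\delta'\le1$.
\end{itemize}
This is the class $\delta=1$ introduced by Bigorgne \cite{Big}, whose force grows linearly in $v$ as in the Einstein--Vlasov system. He proved that small solutions with fast momentum decay are global, with no assumption on the structure of $\F$. He also showed, on an example, that a sufficiently large wave is unstable: either the solution blows up, or its mass grows polynomially, or the field leaves the perturbative regime \cite[Proposition~1.8]{Big}. Three questions follow. Can the failure of the null condition produce an actual singularity, as it does for wave equations? At what size does a wave become unstable? Which structure of the force makes all waves stable?

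We answer the last question for every system \eqref{VW}, and the second one when $K=1$. The answer to the first one is positive, and we prove it for the family
\begin{equation}\label{J}
\partial_tf+\hv\cdot\nabla_xf+\partial_tA\;v\cdot\nabla_vf=0,\qquad \Box A=\rho\coloneqq\int_{\R^3}\jp v^{k-3}f\,\dr v,\qquad 3\le k\le4 . \tag{J}
\end{equation}
The source is the density of particles if $k=3$, and their energy density if $k=4$.

\subsection{Overview of the main issues}

By a \emph{free wave} we mean a family $\cA=(\cA_I)$ of solutions to $\Box\cA_I=0$ with smooth data supported in $\{|x|\le R\}$, where $R\ge1$. It defines a solution to \eqref{VW} with $f=0$. Write $r=|x|$, $\omega=x/r$ and $u=t-r$. The wave vanishes for $|u|\ge R$, and
\[\nabla_{t,x}\cA_I=r^{-1}\Phi_I(u,\omega)\,(1,-\omega)+O(r^{-2}),\]
where $\Phi_I$ is the $u$-derivative of the radiation field. For a fast outgoing particle, $\hv\approx\omega$, so that $\F\approx t^{-1}G(u,\omega)$ with
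\begin{equation}\label{defG}
G(u,\omega)\coloneqq\sum_I\Phi_I(u,\omega)\,q_I(\omega),\qquad q_I(\omega)\coloneqq Q_I^0(\omega)-\sum_{1\le i\le3}\omega^iQ^i_I(\omega).
\end{equation}
If $G$ is not parallel to $\omega$, the particle is deflected. If $G=\lambda\omega$, its momentum behaves like $t^\lambda$ and it falls behind the light cone at the rate $\dot u\approx|v|^{-2}\approx t^{-2\lambda}$. For $\lambda>1/2$ this rate is integrable, and the particle may ride the wave forever. This motivates the next definition.

\begin{Def}
The acceleration rate of a free wave $\cA$ is
\[\gamma=\gamma(\cA)\coloneqq\max\big\{\lambda\in\R\;\big|\;G(u,\omega)=\lambda\omega\text{ for some }(u,\omega)\in\R\times\Sp\big\}\ge0 .\]
For the system \eqref{J}, we have $G=\Phi\,\omega$ and $\gamma=\max\Phi$.
\end{Def}

The trapping of particles by a large wave was observed in \cite[Section~5]{Big}. It is a linear effect. To obtain a singularity one has to follow the solution after the field generated by the particles has become as strong as the wave, where no perturbative argument is available.

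\subsection{Previous works}

For the Vlasov--Maxwell system, small solutions are global by Glassey--Strauss \cite{GS87}, and large decaying solutions are stable by Rein \cite{Rein}. Wei--Yang \cite{WY} allowed for large fields and polynomially decaying data, and modified scattering in this setting is proved in \cite{scat}. Global regularity for large data with compactly supported distribution function is the subject of the recent preprint \cite{OAI}. For the Vlasov--Nordstr\"om system, it is due to Calogero \cite{Cal}. Minkowski space is stable for the Einstein--Vlasov system, with massive \cite{FJS,LT} or massless \cite{Tay,BFJST} particles. We refer to \cite{massless} for the massless Vlasov--Maxwell system.

Blow-up is known for the attractive relativistic Vlasov--Poisson system \cite{GSch}, and for the Vlasov--Nordstr\"om system with the sign of the source reversed \cite{CR}. Like these two models, \eqref{J} has an indefinite conserved energy. However, the results of \cite{GSch,CR} require large distribution functions, and they are unrelated to the null condition.

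\subsection{The null condition}

In three dimensions, small solutions to $\Box A=(\partial_tA)^2-|\nabla A|^2$ are global \cite{Chr,Kla}. If the gradient term is dropped, they blow up, as John proved in \cite{John}. The system \eqref{J} arises in a similar way. Up to a sign, the leading part of the Vlasov--Nordstr\"om force is $(\partial_tA+\hv\cdot\nabla A)\,v$, for which $q\equiv0$, and \eqref{J} keeps only the time derivative.

We will show that, for massive particles, the relevant condition is weaker than the vanishing of the $q_I$. It reads
\begin{equation}\label{N}
\forall\,\omega\in\Sp,\qquad\omega\notin\operatorname{span}\big\{q_1(\omega),\dots,q_K(\omega)\big\}.\tag{N}
\end{equation}
In words, a wave may accelerate outgoing particles, provided that it also deflects them. The condition fails for \eqref{J}. It also fails for the example of \cite{Big}, where $q(\omega)=-\omega^1e_1$.

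\subsection{Key ideas}

Formally, if $m(\log t,u,\omega)$ is the density of the particles travelling with the wave, then \eqref{J} reduces to $\dot m=k\Phi m$ and $\dot\Phi=cm$, with $c>0$. This is a Riccati equation for $\Phi$. We do not justify this asymptotic system. Instead, we recover the Riccati inequality from an exact identity, in two stages.
\begin{itemize}
\item While the particles carry little mass, we control $\partial_t(A-\cA)$ pointwise through the Glassey--Strauss representation \cite{GS86}. Its kernels can be as large as $\jp v^2$, but we lose only a logarithm of $\jp v$, because the particles move on straight lines. This is what makes the thresholds sharp. As in \cite{WY}, we decompose dyadically and use the flux through backward light cones. No derivative of $f$ enters these estimates.
\item Afterwards, we give up all pointwise control. The mass which the particles gain from their own field equals the energy which they radiate. We localise this identity to the front of the wave, where the fast particles are. The mass lost to particles that slow down is controlled by a second conservation law. The radiated energy is bounded from below by the square of a linear functional of the field, in the spirit of \cite{John,Zhou}.
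\end{itemize}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$, with $C$ depending on the system, on $\cA$, on $R$ and on the fixed exponents, but never on $\varepsilon$. We set $\theta=v/|v|$, $\T_0=\partial_t+\hv\cdot\nabla_x$ and $s_+=\max(s,0)$. All initial data are smooth and compactly supported, and $T_*$ is the lifespan of the corresponding smooth solution. By Proposition \ref{ProLocal}, if $T_*<\infty$ then the momenta are unbounded as $t\to T_*$.

\subsection{Main result}

Fix a free wave $\cA$ and $B>k$. We solve \eqref{J} with $(A,\partial_tA)=(\cA,\partial_t\cA)$ at $t=0$, and with $f(0)=f_0\in C_c^\infty$ such that
\begin{equation}\label{Hyp}
|f_0(x,v)|\le\varepsilon\,\jp v^{-B}\,\mathbf 1_{|x|\le R}.\tag{Hyp}
\end{equation}
The size of the momentum support is not restricted. Let $T(\varepsilon)$ be the infimum of $T_*$ over all such $f_0$, and let
\begin{equation}\label{defsigma}
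\sigma\coloneqq k\gamma-(B-k)\big(\tfrac12-\gamma\big)_+ .
\end{equation}
Note that $\sigma$ has the sign of $k-B(1-2\gamma)$, and that $2\sigma$ is equal to this number if $\gamma\le1/2$.

\begin{Th}\label{Th1}
Let $3\le k\le4$ and $B>k$. The following holds for the system \eqref{J}.
\begin{enumerate}
\item If $B(1-2\gamma)>k$, then $T(\varepsilon)=+\infty$ for $\varepsilon$ small enough. More precisely, given $k<B_1<B(1-2\gamma)$, there is $a>0$ such that, for small $\varepsilon$,
\[|f|(t,x,v)\lesssim\varepsilon\jp v^{-B_1},\qquad|\partial_t(A-\cA)|(t,x)\lesssim\varepsilon(1+t)^{-1}\jp{t-|x|}^{-a},\]
and the momentum of each particle converges as $t\to+\infty$.
\item If $B(1-2\gamma)<k$, then finite time blow-up occurs for every small $\varepsilon$, and
\[T(\varepsilon)=\varepsilon^{-\frac1\sigma+o(1)}\qquad\text{as }\varepsilon\to0 .\]
The upper bound is realised by nonnegative data such that $|\partial_{x,v}^\alpha f_0|\le C_\alpha\,\varepsilon\jp v^{-B}$ for every $\alpha$.
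\item If $\gamma>1/2$, there is a nonempty open set $\mathcal O\subset\R^6$ with the following property. For every nonzero $f_0\in C_c^\infty(\mathcal O,\R_+)$ and all small $\varepsilon>0$, the solution arising from $\varepsilon f_0$ blows up in finite time. If $\gamma\le1/2$, then for every $f_0\in C_c^\infty(\R^6)$ and all small $\varepsilon$, this solution is global.
\end{enumerate}
\end{Th}

Let $\psi\in C_c^\infty(]-1,1[)$ be nonzero. The wave $\cA=r^{-1}(\psi(t-r)-\psi(t+r))$ has $\gamma=\max\psi'>0$. We may take $\psi$ as small as we wish, and then $k<B<k/(1-2\gamma)$. Hence the field need not be large.

\begin{Cor}
For all $N\in\mathbb N$ and $\varepsilon>0$, there are $C_c^\infty$ data for \eqref{J}, supported in $\{|x|\le1\}$, with $f_0\ge0$ and
\[\|(A,\partial_tA)(0)\|_{C^N}+\sum_{|\alpha|\le N}\big\|\jp v^k\partial^\alpha_{x,v}f_0\big\|_{L^\infty}+\big\|\jp v^{k-3}f_0\big\|_{L^1}\le\varepsilon,\]
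whose solution blows up in finite time.
\end{Cor}

For massless particles, the analogy with John's theorem is complete.

\begin{Th}\label{Th2}
Consider \eqref{J} with $\jp v$ replaced by $|v|$ and $\hv$ by $v/|v|$. Let $A^0,A^1\in C_c^\infty(\R^3)$, and let $f_0\in C_c^\infty(\R^3\times(\R^3\setminus\{0\}))$ be nonnegative and nonzero. There is $C>0$ such that, for all small $\varepsilon>0$, the smooth solution with data $(\varepsilon f_0,\varepsilon A^0,\varepsilon A^1)$ satisfies $T_*\le\exp(C\varepsilon^{-1/2})$.
\end{Th}

\subsection{Stability and instability for general systems}

We now return to \eqref{VW}.

\begin{Def}\label{Defstab}
A free wave $\cA$ is stable if, for every $R'\ge R$, there are $\varepsilon_0,w_0>0$ such that all data supported in $\{|x|\le R',\,|v|\le R'\}$ and satisfying
\begin{equation}\label{size}
\|f_0\|_{C^5}+\|(A-\cA,\partial_tA-\partial_t\cA)(0)\|_{C^6}\le\varepsilon_0
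\end{equation}
give rise to a global solution, with $|v|\le w_0$ on the support of $f$. Otherwise, $\cA$ is unstable.
\end{Def}

\begin{Th}\label{Th3}
Consider any system \eqref{VW}.
\begin{enumerate}
\item If $\gamma(\cA)<1/2$, or if $G(u,\omega)\cdot\omega\le1/2$ everywhere, then $\cA$ is stable. Moreover, up to a translation in time, the distribution function of the perturbed solutions exhibits modified scattering, in the sense of Theorem \ref{ThBig} below.
\item If $K=1$ and $\gamma(\cA)>1/2$, then $\cA$ is unstable.
\item Every free wave is stable if and only if \eqref{N} holds.
\end{enumerate}
\end{Th}

\begin{Rq}
We prove finite time blow-up for \eqref{J} only. For the other systems violating \eqref{N}, including the example of \cite{Big}, we prove the loss of uniform bounds on the momenta. Blow-up cannot hold for all of them, since the sources $P_I$ may vanish. The case $B(1-2\gamma)=k$ of Theorem \ref{Th1} is not treated. The small data theorem of \cite{Big} is used only for the stability statements in Theorem \ref{Th3}, and through them for the last sentence of Theorem \ref{Th1}.
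\end{Rq}

\section{Preparatories}

\subsection{Free waves}

By the Huygens principle, $\cA_I=0$ for $|u|\ge R$. By a theorem of Friedlander (see \cite[Theorem~6.2.1]{Hor}), $r\cA_I$ is, for large $r$, a function of $(u,\omega,1/r)$ which is smooth up to $1/r=0$. Let $\Phi_I$ be its $u$-derivative at $1/r=0$. Then $r\nabla_{t,x}\cA_I$ is also smooth in $(u,\omega,1/r)$, and equals $\Phi_I\,(1,-\omega)$ at $1/r=0$. In particular, when $K=1$,
\begin{equation}\label{wavebound}
\Big|\partial_t\cA(t,x)-\frac{\Phi(u,\omega)}{1+t}\Big|\lesssim\frac{\mathbf 1_{|u|<R}}{(1+t)^2}.
\end{equation}

\subsection{Glassey--Strauss representation}

Fix $(t,x)$. In all integrals over the backward light cone of $(t,x)$, we use the notation
\[r=|y-x|,\qquad\xi=\frac{y-x}{r},\qquad s=t-r,\qquad\kappa=1+\hv\cdot\xi\ge\frac1{2\jp v^2},\qquad[g](y,v)=g(s,y,v).\]
The idea of \cite{GS86} is to write
\begin{equation}\label{division}
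[\partial_tg]=\kappa^{-1}\big([\T_0g]-\hv\cdot\nabla_y[g]\big),\qquad[\partial_{x^i}g]=\partial_{y^i}[g]+\xi^i[\partial_tg].
\end{equation}

\begin{Lem}\label{LemGS}
Let $(f,A)$ solve \eqref{J}, and assume that $\phi\coloneqq A-\cA$ has vanishing data. Then
\[|\partial_t\phi|(t,x)\lesssim\frac1t\int_{r=t}\int\frac{\jp v^{k-3}|f_0|}{\kappa}\,\dr v\,\dr S_y+\int_{r\le t}\int\Big(\frac1{r^2}+\frac{|[\partial_tA]|}{r}\Big)\frac{\jp v^{k-3}|[f]|}{\kappa}\,\dr v\,\dr y .\]
\end{Lem}

\begin{proof}
Kirchhoff's formula gives $4\pi\partial_t\phi=t^{-1}\int_{r=t}\rho(0,y)\,\dr S_y+\int_{r\le t}r^{-1}[\partial_t\rho]\,\dr y$. We insert \eqref{division} and $\T_0f=-\partial_tA\,v\cdot\nabla_vf$, and we integrate by parts in $y$ and in $v$. The terms on $\{r=t\}$ add up to a kernel $\jp v^{k-3}\kappa^{-1}$. The two other kernels are
\[\jp v^{k-3}\,\hv\cdot\nabla_y\frac1{\kappa r}=-\jp v^{k-3}\,\frac{\kappa-\jp v^{-2}}{\kappa^2r^2},\qquad
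\nabla_v\cdot\frac{\jp v^{k-3}v}{\kappa}=\jp v^{k-3}\Big(\frac{3+(k-3)|\hv|^2}{\kappa}-\frac{\hv\cdot\xi}{\jp v^2\kappa^2}\Big).\]
It remains to use $\jp v^{-2}\le2\kappa$.
\end{proof}

\subsection{Local theory}

The third item below adapts the continuation criterion of \cite{GS86} (see also \cite{CR}).

\begin{Pro}\label{ProLocal}
Consider any system \eqref{VW}.
\begin{enumerate}
\item Data in $C_c^\infty$ launch a unique maximal smooth solution on $[0,T_*[$, which is compactly supported on compact time intervals.
\item Given $\cA$, $R'$ and $T$, data as in Definition \ref{Defstab} with $\varepsilon_0$ small enough satisfy $T_*>T$, and $\|f\|_{H^5}+\|\nabla_{t,x}(A-\cA)\|_{H^5}\le C(\cA,R',T)\,\varepsilon_0$ on $[0,T]$.
\item If $T_*<\infty$, then $|v|$ is unbounded on the support of $f$.
\end{enumerate}
\end{Pro}

\begin{proof}
The momentum support grows at most like $\exp(C\int\|\nabla_{t,x}A\|_{L^\infty}\dr t)$. While it is bounded, the usual energy and commutator estimates (see \cite[Chapter~2]{Majda}) give, for $N\ge5$ and $Y_N=\|f\|_{H^N}+\|\nabla_{t,x}A\|_{H^N}$,
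\begin{equation}\label{tame}
\dot Y_N\lesssim\big(1+\|\nabla_{x,v}f\|_{L^\infty}+\|\nabla_{t,x}A\|_{W^{1,\infty}}\big)Y_N .
\end{equation}
The first item follows by the standard iteration. The second follows from the same estimate for $(f,A-\cA)$.

Assume now that $T_*<\infty$ and that the momenta are bounded. In the rest of this proof, constants depend on $T_*$, on this bound and on the data. Note that $\|f\|_{L^\infty}$ is conserved. Let $b$ denote various smooth functions of $(\xi,v)$. We apply \eqref{division} and the Vlasov equation in Kirchhoff's formula, and integrate by parts. This gives
\begin{equation}\label{rep}
\partial_{x^\mu}A_I=D_{I,\mu}+\int_{r\le t}\int b\,[f]\,\frac{\dr v\,\dr y}{r^2}+\sum_{J,\lambda}\int_{r\le t}\int b\,[\partial_{x^\lambda}A_J][f]\,\frac{\dr v\,\dr y}{r},
\end{equation}
where $D_{I,\mu}$ is smooth and depends only on the data. By Gr\"onwall's inequality, $\nabla_{t,x}A$ is bounded.

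Let $a(t)=\|\nabla^2_{t,x}A(t)\|_{L^\infty}$ and $\mathcal D(t)=2+\sup_{s\le t}\|\nabla_{x,v}f(s)\|_{L^\infty}$, and differentiate \eqref{rep} with respect to $x^i$. In the first integral, the region $r\le\tau\coloneqq\min(t,1/\mathcal D(t))$ contributes $O(1)$. In the region $r\ge\tau$, we use \eqref{division} again and integrate by parts, which gives $O(1+\log(t/\tau))$. In the second integral, the derivative falls either on $A_J$ or on $f$. In the latter case we use \eqref{division} once more. Both terms are $O(1+\int_0^ta)$. Since $\partial_t^2A_I=\Delta A_I+O(1)$, we obtain
\[a(t)\lesssim\log\mathcal D(t)+\int_0^ta,\qquad\text{hence}\qquad a(t)\lesssim\log\mathcal D(t).\]
The differentiated Vlasov equation gives $\log\mathcal D(t)\lesssim1+\int_0^ta$. So $a$ and $\mathcal D$ are bounded, and \eqref{tame} allows us to continue the solution, a contradiction.
\end{proof}

\section{Global existence and lower bound on the lifespan}\label{Sec3}

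In this section, $(f,A)$ solves \eqref{J} with data satisfying \eqref{Hyp}, and $\phi=A-\cA$. Fix $0<\eta\le1$ and set $\gamma_+=\gamma+\eta$. If $\gamma<1/2$, we require that $\gamma_+<1/2$. On an interval $[0,T[$ with $T\le T_*$, we make one of the bootstrap assumptions
\begin{align}
|\partial_t\phi|(t,x)&\le\eta\,(1+t)^{-1},\tag{BA1}\label{BA1}\\
|\partial_t\phi|(t,x)&\le\eta\,(1+t)^{-1}\jp{t-|x|}^{-a},\tag{BA2}\label{BA2}
\end{align}
where $a>0$ will be chosen later. Both hold for small times, and \eqref{BA2} implies \eqref{BA1}. Under \eqref{BA1} the momenta stay bounded on bounded time intervals, so the solution extends beyond $T$ if $T<\infty$.

\subsection{Estimates on the characteristics}

The characteristic starting from $(x_0,v_0)$, with $v_0\ne0$ and $\theta=v_0/|v_0|$, is
\begin{equation}\label{charac}
V(t)=e^{\Gamma(t)}v_0,\qquad X(t)=x_0+\theta\int_0^t|\hV(s)|\,\dr s,\qquad\Gamma(t)\coloneqq\int_0^t\partial_tA(s,X(s))\,\dr s .
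\end{equation}
The function $f$ is constant along these curves, and the flow multiplies volumes by $e^{3\Gamma}$.

\begin{Lem}\label{Lemchar}
Assume \eqref{BA1} and $|x_0|\le R$. There is $c>0$ such that, on $[0,T[$,
\begin{gather}
|X\wedge\theta|\le R,\qquad|X|\le t+R,\qquad X\cdot\theta\ge ct|\hV|-R,\label{geom}\\
\jp{V}\lesssim\jp{v_0}(1+t)^{\gamma_+}.\label{V1}
\end{gather}
If $\gamma<1/2$, we also have
\begin{equation}\label{V2}
e^{\Gamma}\lesssim\jp{v_0}^{\frac{2\gamma_+}{1-2\gamma_+}}(1+t)^\eta,\qquad\jp V\lesssim\jp{v_0}^{\frac1{1-2\gamma_+}}(1+t)^\eta .
\end{equation}
If in addition \eqref{BA2} holds, the factors $(1+t)^\eta$ can be removed, and $\Gamma$ converges when $T=+\infty$.
\end{Lem}

\begin{proof}
The first two bounds in \eqref{geom} follow from \eqref{charac}. As $|\partial_tA|\lesssim(1+t)^{-1}$, we have $|V(s)|\gtrsim|V(t)|$ for $t/2\le s\le t$, which gives the third one. By \eqref{wavebound}, $e^{\Gamma(t)}\lesssim(1+t)^{\gamma_+}$, and \eqref{V1} follows.

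Let $\gamma<1/2$ and $u(t)=t-|X(t)|$. By \eqref{V1},
\[u(t)+R\ge\int_0^t\big(1-|\hV|\big)\,\dr s\ge\int_0^t\frac{\dr s}{2\jp V^2}\gtrsim\jp{v_0}^{-2}\big((1+t)^{1-2\gamma_+}-1\big).\]
Set $\tau=C\jp{v_0}^{2/(1-2\gamma_+)}$ with $C$ large. Then $u(t)\ge R\,(t/\tau)^{1-2\gamma_+}$ for $t\ge\tau$. Up to time $\tau$ we have $e^\Gamma\lesssim\tau^{\gamma_+}$. After that time, $\cA$ vanishes along the characteristic, so $\dot\Gamma\le\eta/(1+t)$. This proves \eqref{V2}. Under \eqref{BA2}, we have $|\dot\Gamma|\le t^{-1}(t/\tau)^{-a(1-2\gamma_+)}$ for $t\ge\tau$, and the integral of this function is bounded independently of $\tau$.
\end{proof}

\subsection{Estimates on the field}

For $S,W\in\{1,2,4,\dots\}$, let $f_{S,W}(s,y,v)$ be the restriction of $f$ to the set where $S\le1+s<2S$ and $W\le\jp v<2W$. Let $F_{S,W}=\|f_{S,W}\|_{L^\infty}$, the norm being taken over $s<T$. For fixed $(t,x)$ with $t<T$, define
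\[n_{S,W}\coloneqq\int|f_{S,W}|\,\dr v,\qquad J_{S,W}\coloneqq\int_{r\le t}\int\frac{\jp v^{k-3}|[f_{S,W}]|}{\kappa\,r^2}\,\dr v\,\dr y .\]
We call $S$ \emph{early} if $S\le(1+t)/4$. In that case $r\ge(1+t)/2$ on the domain of integration. Otherwise $S$ is \emph{late}, and then $S\approx1+t$ unless $J_{S,W}=0$.

\begin{Pro}\label{Profield}
Assume \eqref{BA1}. Then
\begin{gather}
|\partial_t\phi|(t,x)\lesssim\frac{\varepsilon\,\mathbf 1_{|t-|x||\le R}}{1+t}+(1+t)\sum_{\jp{t-|x|}\lesssim S\le1+t}\ \sum_W\frac{J_{S,W}}{S},\label{sum}\\
n_{S,W}\lesssim F_{S,W}W^3S^{-2},\qquad\qquad J_{S,W}\lesssim\frac{S}{(1+t)^2}\,F_{S,W}\,W^k\log(2W).\label{J1}
\end{gather}
\end{Pro}

\begin{proof}
We start from Lemma \ref{LemGS}. We have $\int_{\Sp}\kappa^{-1}\dr\theta\lesssim\log(2\jp v)$. The set $\{r=t,\,|y|\le R\}$ has area $O(\min(t,R)^2)$, and it is empty if $|t-|x||>R$. As $B>k$, the data term is bounded by the first term in \eqref{sum}. Next, $r^{-2}+(rS)^{-1}\lesssim(1+t)/(Sr^2)$. Where $[f]\ne0$ we have $-R\le t-|x|\le s+|y|\le2s+R$. This proves \eqref{sum}.

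On the support of $f_{S,W}$, \eqref{geom} gives $\jp y\gtrsim S|\hv|$. The condition $|y\wedge\theta|\le R$ thus confines $\theta$ to a set of measure $O(\jp y^{-2})=O(S^{-2}|\hv|^{-2})$. Integrating in $|v|^2\dr|v|$ gives the bound on $n_{S,W}$.

Consider the part of $J_{S,W}$ where $\kappa\ge1/2$. It is at most $CW^{k-3}\int r^{-2}[n_{S,W}]\,\dr y$. For late $S$ we use $\int_{r\le t}r^{-2}\dr y=4\pi t$. For early $S$ we use $r\gtrsim1+t$ and $|y|\lesssim S$. Both cases give $O(F_{S,W}W^kS(1+t)^{-2})$.

Consider now the part where $\kappa<1/2$. There $|\hv|>1/2$ and $\theta\cdot\xi<-1/2$. By \eqref{geom},
\[x\cdot\theta=y\cdot\theta-r\,\xi\cdot\theta\ge\tfrac c2s-R+\tfrac r2 ,\]
so this part vanishes unless $\jp x\gtrsim1+t$. For fixed $\theta$, write $y=z+\ell\theta$ with $z\perp\theta$, so that $|z|\le R$ and $|\ell|\lesssim S$. Let $d=|(z-x)\wedge\theta|=r|\xi\wedge\theta|\le t$. This quantity does not depend on $\ell$. Since $\kappa=1-|\hv|+|\hv|(1+\theta\cdot\xi)$ and $1+\theta\cdot\xi\ge\frac12|\xi\wedge\theta|^2$,
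\[\kappa r^2\gtrsim W^{-2}r^2+d^2 .\]
For early $S$, the integral of $(\kappa r^2)^{-1}$ in $\ell$ is therefore $O\big(S/(d^2+(1+t)^2W^{-2})\big)$. For late $S$, we use $r\ge|\ell-x\cdot\theta|$ and find $O(\min(S/d^2,W/d))$. In both cases,
\begin{equation}\label{ell}
\int\frac{\dr\ell}{\kappa r^2}\lesssim\frac{S}{d\,\big(d+(1+t)/W\big)} .
\end{equation}
If $d\le\lambda$, then $|x\wedge\theta|\le R+\lambda$, and $z$ lies in a disc of radius $\min(\lambda,R)$ determined by $\theta$. The set of such $(\theta,z)$ has measure at most
\[C(R+\lambda)^2\jp x^{-2}\min(\lambda,R)^2\lesssim\lambda^2(1+t)^{-2}.\]
Summing over dyadic $\lambda\lesssim1+t$, the integral of \eqref{ell} in $(\theta,z)$ is bounded by
\[\frac{CS}{(1+t)^2}\sum_\lambda\frac{\lambda}{\lambda+(1+t)/W}\lesssim\frac{S\log(2W)}{(1+t)^2}.\]
The integration in $|v|$ contributes the factor $F_{S,W}W^k$.
\end{proof}

For small momenta we need to gain a power of $S$.

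\begin{Pro}\label{Proflux}
Assume \eqref{BA2} and $\gamma<1/2$. Then $J_{S,W}\lesssim\varepsilon\,W^8S^{2/3}(1+t)^{-2}$.
\end{Pro}

\begin{proof}
View $\Gamma$ as a function on phase space. Then $g=|f|e^{-3\Gamma}$ satisfies $\T_0g+\nabla_v\cdot(\partial_tA\,v\,g)=0$. Integrating over the solid backward cone gives
\[\int_{r\le t}\int\kappa\,[g]\,\dr v\,\dr y\le\|f_0\|_{L^1}\lesssim\varepsilon .\]
On the support of $f_{S,W}$ we have $e^\Gamma\lesssim W$. This follows from $e^\Gamma=|v|/|v_0|$ if $|v_0|\ge1$, and from Lemma \ref{Lemchar} otherwise. Hence $\|[n_{S,W}]\|_{L^1}\lesssim\varepsilon W^5$, while $\|n_{S,W}\|_{L^\infty}\lesssim\varepsilon W^3S^{-2}$ by \eqref{J1}. Now $J_{S,W}\lesssim W^3\int r^{-2}[n_{S,W}]\,\dr y$. For early $S$, we use $r\gtrsim1+t$. For late $S$, we use $\int r^{-2}n\,\dr y\lesssim\|n\|_{L^\infty}^{2/3}\|n\|_{L^1}^{1/3}$.
\end{proof}

\subsection{Proof of the first item of Theorem \ref{Th1}}

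Choose $\eta$ such that $B(1-2\gamma_+)=B_1$, and let $a=\min\big(\frac16,\frac{B_1-k}{96}\big)$. Under \eqref{BA2}, Lemma \ref{Lemchar} gives $|f|\lesssim\varepsilon\jp v^{-B_1}$. We use Proposition \ref{Proflux} for $W\le S^{1/48}$ and \eqref{J1} for $W>S^{1/48}$, and get
\[\sum_W\frac{J_{S,W}}S\lesssim\frac{\varepsilon}{(1+t)^2}\Big(S^{\frac16-\frac13}+S^{-\frac{B_1-k}{96}}\Big)\lesssim\frac{\varepsilon S^{-a}}{(1+t)^2}.\]
By \eqref{sum}, $|\partial_t\phi|\lesssim\varepsilon(1+t)^{-1}\jp{t-|x|}^{-a}$. For small $\varepsilon$ this improves \eqref{BA2}, so the solution is global. The momenta converge by Lemma \ref{Lemchar}.\qed

\subsection{Lower bound on the lifespan}

\begin{Pro}\label{Prolower}
Assume that $\sigma>0$, and let $T_-\coloneqq\varepsilon^{-1/(\sigma+4B\eta)}$. If $\varepsilon$ is small enough, then $T_*>T_-$ and
\[(1+t)\,|\partial_t\phi|(t,x)\lesssim T_-^{-B\eta}\qquad\text{on }[0,T_-]\times\R^3 .\]
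\end{Pro}

\begin{proof}
Assume \eqref{BA1}. We claim that
\begin{equation}\label{claim}
\sum_WF_{S,W}W^k\log(2W)\lesssim\varepsilon S^{\sigma+3B\eta}.
\end{equation}
By \eqref{V1}, $F_{S,W}\lesssim\varepsilon\min(1,S^{B\gamma_+}W^{-B})$. If $\gamma\ge1/2$, the sum is $O(\varepsilon S^{k\gamma_+}\log(2S))$, and $\sigma=k\gamma$. If $\gamma<1/2$, then $\sigma=B\gamma+(k-B)/2$, and the same bound shows that the terms $W\ge S^{1/2}$ contribute $O(\varepsilon S^{\sigma+B\eta}\log(2S))$. For $W<S^{1/2}$, we use \eqref{V2}, which gives
\[F_{S,W}W^k\lesssim\varepsilon S^{B\eta}W^{k-B(1-2\gamma_+)}=\varepsilon S^{B\eta}W^{2\sigma+2B\eta}.\]
These terms contribute $O(\varepsilon S^{\sigma+2B\eta}\log(2S))$, and \eqref{claim} follows. Proposition \ref{Profield} then yields $(1+t)|\partial_t\phi|\lesssim\varepsilon(1+t)^{\sigma+3B\eta}$. For $t\le T_-$ this is $O(T_-^{-B\eta})$, which improves \eqref{BA1} if $\varepsilon$ is small.
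\end{proof}

\section{Finite time blow-up}

\subsection{Two functionals of the field}

From now on, $r=|x|$ again. Let $e[\phi]=\frac12(|\partial_t\phi|^2+|\nabla\phi|^2)$.

\begin{Lem}\label{LemEH}
Let $\phi$ be smooth, vanish for $r\ge t+R$, and solve $\Box\phi=\rho$. Let $u_1>-R$ and $h=(u_1-t+r)_+$. For $t>\max(u_1,0)$, define
\[E(t)=\int h^2e[\phi]\,\dr x,\qquad H(t)=\int_0^\infty\int_{\Sp}h\,(\partial_t-\partial_r)(r\phi)\,\dr\omega\,\dr r .\]
Then
\[\dot E\le\int h^2\rho\,\partial_t\phi\,\dr x,\qquad\dot H=\int\frac{h\rho}{r}\,\dr x,\qquad H^2\le C(u_1+R)\,E .\]
\end{Lem}

\begin{proof}
The local energy identity gives $\dot E=\int h^2\rho\,\partial_t\phi\,\dr x-2\int h\,(e[\phi]+\partial_t\phi\,\partial_r\phi)\,\dr x$, and the last integrand is nonnegative. The formula for $\dot H$ follows from $(\partial_t+\partial_r)h=0$ and from
\[(\partial_t+\partial_r)(\partial_t-\partial_r)\int_{\Sp}r\phi\,\dr\omega=\int_{\Sp}r\rho\,\dr\omega .\]
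Finally, $\int h\phi\,\dr r=-\frac12\int h^2\partial_r\phi\,\dr r$ and $h\le r$. Thus $|H|\le2\iint hr\,(|\partial_t\phi|+|\partial_r\phi|)\,\dr\omega\,\dr r$. We conclude by the Cauchy--Schwarz inequality on $\{t-u_1\le r\le t+R\}$.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}

The massless case shows the mechanism in its simplest form. Let the data be supported in $\{|x|\le R\}$. The momenta stay away from $0$ on compact subintervals of $[0,T_*[$. Set $m=\int\rho\,\dr x$ and $\mathcal E=\int e[A]\,\dr x$. Since $\nabla_v\cdot(|v|^{k-3}v)=k|v|^{k-3}$,
\[\dot m=k\int\rho\,\partial_tA\,\dr x=k\,\dot{\mathcal E}.\]
So $m=m_0+k\mathcal E$, where $m_0=m(0)-k\mathcal E(0)$. As $m(0)\approx\varepsilon$ and $\mathcal E(0)=O(\varepsilon^2)$, we have $m_0\gtrsim\varepsilon$ for small $\varepsilon$.

The particles move on straight lines at unit speed, so $\rho\ge0$ is supported in $\{|t-r|\le R\}$. Apply Lemma \ref{LemEH} with $\phi=A$ and $u_1=R+1$. Then $h\ge1$ on the support of $\rho$, and $E\lesssim\mathcal E$. For $t\ge R+2$ we obtain
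\[t\dot H\gtrsim m\gtrsim m_0+H^2,\qquad\text{so that}\qquad\frac{\dr}{\dr t}\arctan\frac{H}{\sqrt{m_0}}\gtrsim\frac{\sqrt{m_0}}t .\]
Hence $\log T_*\lesssim m_0^{-1/2}\lesssim\varepsilon^{-1/2}$.\qed

\subsection{Choice of the data}

We return to massive particles and assume that $\sigma>0$. This forces $\gamma>0$. Let $\eta>0$ be as in Section \ref{Sec3}, and set
\[\gamma_-=\gamma-3\eta,\qquad T_-=\varepsilon^{-\frac1{\sigma+4B\eta}},\qquad T_+=\varepsilon^{-\frac1{\sigma-4B\eta}} .\]
We take $\eta$ so small that $\gamma_->0$, that $\gamma_->1/2$ if $\gamma>1/2$, that $\sigma>4B\eta$, and that
\begin{equation}\label{TT}
T_+\le T_-^{1+\frac1{k\gamma}} .
\end{equation}
Let $(u_\star,\omega_\star)$ be a point where $\Phi=\gamma$. Note that $|u_\star|<R$. Choose $0<\nu<\min(1,R-|u_\star|)$ such that
\begin{equation}\label{window}
\Phi(u,\omega)\ge\gamma-\eta\qquad\text{whenever }|u-u_\star|\le3\nu\text{ and }|\omega-\omega_\star|\le2\nu .
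\end{equation}
Consider the open set
\[\mathcal U=\Big\{(x,v)\;\Big|\;|x+u_\star\omega_\star|<\frac\nu2,\quad1<|v|<2,\quad|\theta-\omega_\star|<\frac\nu{2R}\Big\}.\]
On $\mathcal U$ we have $|x|<R$ and $|x\cdot\theta+u_\star|\le\nu$. Let $\chi\in C_c^\infty(\mathcal U)$ be nonzero, with $0\le\chi\le3^{-B}$, and define
\begin{equation}\label{data}
f_0(x,v)=\varepsilon\,w^{-B}\chi\Big(x,\frac vw\Big),\qquad w=C_*\,T_+^{(\frac12-\gamma_-)_+},
\end{equation}
where $C_*\ge1$ is a large constant. These data satisfy \eqref{Hyp} and the derivative bounds of Theorem \ref{Th1}. Since $\gamma_-\ne1/2$, the choice of $w$ ensures that
\begin{equation}\label{wchoice}
w^{-2}\int_0^{T_+}(1+s)^{-2\gamma_-}\dr s\lesssim C_*^{-2},\qquad(w\,t^{\gamma_-})^2\ge C_*^2\,t\quad\text{for }1\le t\le T_+ .
\end{equation}

\begin{Pro}\label{Problow}
There is $C_*$, independent of $\chi$, such that $T_*\le T_+$ for all small enough $\varepsilon$.
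\end{Pro}

In the proof, implicit constants may depend on $\eta$ and $\nu$, but not on $\chi$, $C_*$ or $\varepsilon$. The required smallness of $\varepsilon$ may depend on $\chi$ and $C_*$. We argue by contradiction and assume that $T_*>T_+$.

Since $\nabla_v\cdot(|v|^{-3}v)=0$ away from $v=0$, the quantity
\[\cN\coloneqq\iint|v|^{-3}f\,\dr v\,\dr x=\varepsilon\,w^{-B}\iint|v|^{-3}\chi\,\dr v\,\dr x\]
is conserved. The right hand side of \eqref{defsigma} is a $B$-Lipschitz function of $\gamma$. So, for a constant $c(\chi,C_*)>0$,
\begin{equation}\label{Theta}
\Theta^2\coloneqq\cN\,(wT_+^{\gamma_-})^k\ge c(\chi,C_*)\,\varepsilon\,T_+^{\sigma-3B\eta}=c(\chi,C_*)\,T_+^{B\eta}\longrightarrow+\infty\qquad\text{as }\varepsilon\to0 .
\end{equation}

Set $u_1=u_\star+3\nu$ and $h=(u_1-u)_+$. The next lemma requires no bound on $\phi=A-\cA$.

\begin{Lem}\label{Lemwindow}
There is $T_0\ge2(R+4)$, independent of $\chi$, $C_*$ and $\varepsilon$, such that the following holds. If $t\ge T_0$, $f(t,x,v)\ne0$ and $u\le u_1$, then
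\[h\le5,\qquad|\omega-\theta|\lesssim\frac1t,\qquad\partial_t\cA(t,x)\ge\frac{\gamma-2\eta}{t}.\]
\end{Lem}

\begin{proof}
We have $|x|\ge t/2$. By \eqref{charac}, $|x\wedge\theta|\le R$ and $-R\le x\cdot\theta\le x_0\cdot\theta+t$. For $T_0$ large, it follows that $|\omega-\theta|\lesssim1/t$ and $|x|\le x\cdot\theta+C/t$. Hence $u\ge-x_0\cdot\theta-C/t\ge u_\star-2\nu$, and $|\omega-\omega_\star|\le2\nu$. We conclude with \eqref{wavebound} and \eqref{window}.
\end{proof}

\subsection{The amplification stage}

Introduce the weight and the localised mass
\[p(v)\coloneqq\int_0^1\tau^2\jp{\tau v}^{k-3}\dr\tau,\qquad M(t)\coloneqq\iint h^2p\,f\,\dr v\,\dr x .\]
Using $\tau^2\jp v^2\le\jp{\tau v}^2\le\tau^2\jp v^2+1$ and $3\le k\le4$, we find
\begin{equation}\label{p}
\nabla_v\cdot(p\,v)=\jp v^{k-3},\qquad\frac1k\jp v^{k-3}\le p\le\frac1k\jp v^{k-3}+\jp v^{k-5},\qquad p\le\jp v^{k-3}.
\end{equation}
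Let $E$ and $H$ be the functionals of Lemma \ref{LemEH} associated with $\phi$, and set $M_0=M(T_-)$.

\begin{Lem}\label{Lemampl}
If $C_*$ is large and $\varepsilon$ is small, then
\[M_0\gtrsim\cN\,(wT_-^{\gamma_-})^k\ge\Theta^2\,T_-^{-1},\qquad E(T_-)\lesssim T_-^{-B\eta}M_0 .\]
\end{Lem}

\begin{proof}
By Proposition \ref{Prolower}, \eqref{BA1} holds on $[0,T_-]$. Consider a characteristic in the support of $f$, and let $L(t)=\int_0^t(1-|\hV|)\,\dr s$. As long as $L\le\nu$,
\[u\le t-X\cdot\theta=L-x_0\cdot\theta\le u_\star+2\nu .\]
Lemma \ref{Lemwindow} then gives $\dot\Gamma\ge\gamma_-/t$ for $t\ge T_0$, while $|\dot\Gamma|\lesssim1$ for $t\le T_0$. Therefore
\begin{equation}\label{growth}
|V(t)|\gtrsim\Big(\frac{1+t}{1+s}\Big)^{\gamma_-}|V(s)|\quad\text{for }s\le t,\qquad|V(t)|\gtrsim w\,(1+t)^{\gamma_-}.
\end{equation}
As $1-|\hV|\le|V|^{-2}$, \eqref{wchoice} gives $L\lesssim C_*^{-2}$. For $C_*$ large, we conclude by continuity that $L\le\nu$ and \eqref{growth} hold up to time $T_-$. In particular, $h\ge\nu$ on the support of $f(T_-)$.

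Let $m(t)=\int\rho\,\dr x$. By \eqref{p}, $M_0\approx m(T_-)$. The flow multiplies volumes by $|V|^3|v_0|^{-3}$, and $|V|\gtrsim1$, so
\[m(t)\approx\iint|V(t)|^k\,|v_0|^{-3}f_0\,\dr v_0\,\dr x_0\qquad\text{for }t\le T_- .\]
With \eqref{growth} and \eqref{TT}, this proves the lower bound on $M_0$. It also gives $m(s)\lesssim((1+s)/T_-)^{k\gamma_-}M_0$ for $s\le T_-$. Finally, by the energy identity and Proposition \ref{Prolower},
\[E(T_-)\lesssim\int e[\phi](T_-)\,\dr x=\int_0^{T_-}\!\!\int\rho\,\partial_t\phi\,\dr x\,\dr s\lesssim T_-^{-B\eta}\int_0^{T_-}\frac{m(s)}{1+s}\,\dr s\lesssim T_-^{-B\eta}M_0 .\qedhere\]
\end{proof}

\subsection{The Riccati stage}

After time $T_-$, we use no pointwise information on $\phi$.

\begin{Lem}\label{LemODE}
For $T_0\le t<T_*$, we have $M\lesssim t\dot H$ and
\[\dot M\ge\frac{k(\gamma-2\eta)}{t}M+\dot E-CM^{1-\frac2k}\cN^{\frac2k}-\frac Ct\dot H .\]
\end{Lem}

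\begin{proof}
Since $r\le2t$ on the support of $\rho\ge0$, Lemma \ref{LemEH} gives $\int h\rho\,\dr x\le2t\dot H$. As $h\le5$ on that support, $M\lesssim t\dot H$. Next, by the Vlasov equation and the first identity in \eqref{p},
\[\dot M=\int h^2\rho\,\partial_t\cA\,\dr x+\int h^2\rho\,\partial_t\phi\,\dr x-2\iint h\,(1-\hv\cdot\omega)\,p\,f\,\dr v\,\dr x .\]
The second term is at least $\dot E$ by Lemma \ref{LemEH}. By Lemma \ref{Lemwindow} and \eqref{p}, the first one is at least
\[\frac{k(\gamma-2\eta)}t M-C\iint h\,\jp v^{k-5}f\,\dr v\,\dr x .\]
In the third one, $1-\hv\cdot\omega\le(1-|\hv|)+(1-\theta\cdot\omega)\le\jp v^{-2}+Ct^{-2}$. The contribution of $t^{-2}$ is $O(t^{-2}\int h\rho\,\dr x)=O(\dot H/t)$. It remains to apply H\"older's inequality,
\[\iint h\,|v|^{k-5}f\le\Big(\iint h^{\frac k{k-2}}|v|^{k-3}f\Big)^{1-\frac2k}\Big(\iint|v|^{-3}f\Big)^{\frac2k}\lesssim M^{1-\frac2k}\cN^{\frac2k},\]
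where we used $k/(k-2)\ge2$ and $h\le5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Problow}]
Let $Z(t)=H(t)-H(T_-)$ for $t\ge T_-$. This function is nonnegative and nondecreasing. By Lemma \ref{LemEH}, there is $c>0$ such that $E(t)\ge2cZ(t)^2-E(T_-)$. Assume that on some interval $[T_-,T']$, with $T'\le T_+$,
\begin{equation}\label{BA3}
M(t)\ge\tfrac14M_0\,(t/T_-)^{k\gamma_-}.
\end{equation}
Then $M\gtrsim\cN(wt^{\gamma_-})^k$ by Lemma \ref{Lemampl}, and \eqref{wchoice} gives $(\cN/M)^{2/k}\lesssim C_*^{-2}t^{-1}$. We now fix $C_*$ so large that the third term in Lemma \ref{LemODE} is at most $k\eta M/t$ in absolute value. Integrating from $T_-$, we get
\[M(t)\ge M_0+k\gamma_-\int_{T_-}^t\frac{M}{s}\,\dr s+2cZ(t)^2-2E(T_-)-\frac{C}{T_-}Z(t).\]
We have $CZ/T_-\le cZ^2+C'T_-^{-2}$. By Lemma \ref{Lemampl} and \eqref{Theta}, $2E(T_-)+C'T_-^{-2}\le M_0/2$ for small $\varepsilon$. Thus
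\[M(t)\ge Y(t)+cZ(t)^2,\qquad Y(t)\coloneqq\frac{M_0}2+k\gamma_-\int_{T_-}^t\frac Ms\,\dr s .\]
In particular $t\dot Y\ge k\gamma_-Y$, so $Y(t)\ge\frac12M_0(t/T_-)^{k\gamma_-}$. This improves \eqref{BA3}, and these bounds hold on all of $[T_-,T_+]$.

For small $\varepsilon$ we have $T_-\le T_+/2$. On $[T_+/2,T_+]$, Lemma \ref{Lemampl} gives $Y\gtrsim\Theta^2$. Hence
\[T_+\dot Z\gtrsim M\gtrsim\Theta^2+Z^2,\qquad\text{so that}\qquad\frac{\dr}{\dr t}\arctan\frac Z\Theta\gtrsim\frac\Theta{T_+}.\]
Integrating over this interval yields $\Theta\lesssim1$, which contradicts \eqref{Theta}.
\end{proof}

\subsection{End of the proof of Theorem \ref{Th1}}

If $\sigma>0$, Propositions \ref{Prolower} and \ref{Problow} give $T_-\le T(\varepsilon)\le T_+$ for small $\varepsilon$. Since $\eta$ is arbitrarily small, the second item follows.

If $\gamma>1/2$, fix $B=5$ and one admissible $\eta$. Then $w=C_*$ does not depend on $\varepsilon$. Let $\mathcal O=\{(x,v)\,|\,(x,v/w)\in\mathcal U\}$. Every nonzero $f_0\in C_c^\infty(\mathcal O,\R_+)$ is a positive multiple of $\chi(x,v/w)$ for an admissible $\chi$, so Proposition \ref{Problow} applies to $\varepsilon f_0$ for small $\varepsilon$. If $\gamma\le1/2$, then $G\cdot\omega=\Phi\le1/2$, and we apply the first item of Theorem \ref{Th3}.\qed

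\section{The stability criterion for general systems}

In this section, a \emph{characteristic of $\cA$} is a solution to $\dot X=\hV$, $\dot V=\jp V\F(t,X,\hV)$, where $\F$ is computed from $\cA$. These curves are global. Along them we write $r=|X|$, $\omega=X/r$ and $u=t-r$, so that, for $X\ne0$,
\begin{equation}\label{ODE}
\dot u=1-\hV\cdot\omega,\qquad\dot\omega=\frac{\hV-(\hV\cdot\omega)\omega}r,\qquad\frac{\dr\hV}{\dr t}=\F-(\hV\cdot\F)\hV,\qquad\frac{\dr}{\dr t}\log\jp V=\hV\cdot\F .
\end{equation}
Whatever the force, $u$ is increasing. So a particle which has left the support of the wave from behind never meets it again.

\subsection{Escape from the wave}

\begin{Lem}\label{Lemescape}
Assume that $\gamma<1/2$, or that $G\cdot\omega\le1/2$ everywhere. Then every characteristic of $\cA$ satisfies $u>R$ for large $t$.
\end{Lem}

\begin{proof}
If not, $u$ converges to a finite limit $u_\infty$, and $r=t+O(1)$. As $|\hV-\omega|^2\le2\dot u$, the function $|\hV-\omega|$ is square integrable in time. Hence $t^{-1}|\hV-\omega|$ is integrable at infinity, and $\omega$ converges to some $\omega_\infty$. Moreover, $t\F=G(u,\omega)+O(|\hV-\omega|+t^{-1})$. Up to integrable errors, \eqref{ODE} becomes
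\[\frac{\dr\hV}{\dr t}=\frac{G-(G\cdot\omega)\omega}{t},\qquad\frac{\dr}{\dr t}\log\jp V=\frac{G\cdot\omega}t .\]
Since $\hV$ is bounded, the first equation forces $G(u_\infty,\omega_\infty)=\lambda\omega_\infty$ for some $\lambda$, and $\lambda\le\gamma$ by definition of $\gamma$. Under either assumption, we deduce that $G\cdot\omega\le1/2$ along the characteristic for large $t$. The second equation then gives $\jp V^2=O(t)$. Thus $\dot u\ge\frac12\jp V^{-2}\ge c/t$ for some $c>0$, a contradiction.
\end{proof}

\subsection{Trapped characteristics}

\begin{Lem}\label{Lemtrap}
Let $\omega_\star\in\Sp$ be such that $G(u,\omega_\star)=\lambda(u)\omega_\star$ for all $u$, and assume that $\lambda(u_\star)>1/2$ for some $u_\star$. Then there is a characteristic of $\cA$ along which $|V|\to+\infty$.
\end{Lem}

\begin{proof}
Let $\zeta=1/\jp V$, so that $\hV=\sqrt{1-\zeta^2}\,\theta$. For $(\omega,\theta)$ near $(\omega_\star,\omega_\star)$, let $y\in\R^4$ be the pair of their projections onto $\omega_\star^\perp$. The vector $t\F$ is a smooth function of $(u,y,\zeta^2,1/t)$ near $(u_\star,0,0,0)$, and it equals $\lambda(u)\omega_\star$ at $(u,0,0,0)$. Since $\dot\theta=|\hV|^{-1}(\F-(\F\cdot\theta)\theta)$, the characteristic system takes the form
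\[t\dot y=\mathbf Y,\qquad t\dot\zeta=-\Lambda\zeta,\qquad\dot u=U,\]
where $\mathbf Y$, $\Lambda$ and $U$ are smooth functions of $(u,y,\zeta^2,1/t)$. They satisfy $\mathbf Y(u,0,0,0)=0$ for all $u$, $\Lambda(u_\star,0,0,0)=\lambda(u_\star)$ and $U=O(|y|^2+\zeta^2)$. Hence, for a constant matrix $D$,
\[\mathbf Y=Dy+\mathbf R,\qquad|\mathbf R|\lesssim|u-u_\star||y|+|y|^2+\zeta^2+t^{-1}.\]
Choose $1/2<b<\min(1,\lambda(u_\star))$ such that no eigenvalue of $D$ has real part $-b$, and choose $0<\alpha<2b-1$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $D$ for real parts smaller and larger than $-b$. Let $\mathcal K$ be the set of continuous functions $(u,y,\zeta)$ on $[t_0,+\infty[$ such that
\[|u-u_\star|\le t^{-\alpha},\qquad|y|\le t^{-b},\qquad0\le\zeta\le t^{-b}.\]
To each element of $\mathcal K$ we associate
\begin{gather*}
\tilde u(t)=u_\star-\int_t^\infty U\,\dr\tau,\qquad\tilde\zeta(t)=t_0^{-b}\exp\Big(-\int_{t_0}^t\Lambda\,\frac{\dr\tau}\tau\Big),\\
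\tilde y(t)=\int_{t_0}^t(t/\tau)^D\,\Pi_-\mathbf R\,\frac{\dr\tau}\tau-\int_t^\infty(t/\tau)^D\,\Pi_+\mathbf R\,\frac{\dr\tau}\tau .
\end{gather*}
For large $t_0$ we have $\Lambda\ge b$, so $0<\tilde\zeta\le t^{-b}$. Moreover,
\[|\tilde u-u_\star|\lesssim t^{1-2b},\qquad|\tilde y|\lesssim\big(t_0^{-\alpha}+t_0^{-b}+t_0^{b-1}\big)t^{-b},\]
with constants independent of $t_0$. So $\mathcal K$ is mapped into itself if $t_0$ is large. The set $\mathcal K$ is convex and closed for locally uniform convergence. The map is continuous by dominated convergence, and its image is relatively compact by the Arzel\`a--Ascoli theorem. The Schauder--Tychonoff theorem provides a fixed point. It defines a characteristic on $[t_0,+\infty[$ with $t^b\le\jp V<\infty$, which we extend backward to $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Th3}}

We use the following special case of \cite[Theorem~1.4 and Proposition~3.6]{Big}.

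\begin{Th}[Bigorgne]\label{ThBig}
For every system \eqref{VW} and every $R''>0$, there are $\varepsilon_1,w_1>0$ such that the following holds. Data supported in $\{|x|\le R'',\,|v|\le R''\}$, with $\|f_0\|_{W^{1,\infty}}+\|(A,\partial_tA)(0)\|_{W^{2,\infty}\times W^{1,\infty}}\le\varepsilon_1$, give rise to a global solution with $|v|\le w_1$ on the support of $f$. Moreover, there are continuous functions $\mathcal C$ and $f_\infty$ such that $f(t,x+t\hv+\mathcal C(v)\log t,v)\to f_\infty(x,v)$ uniformly as $t\to+\infty$.
\end{Th}

For smooth data, this solution is smooth by Proposition \ref{ProLocal}.

We prove the first item. Fix $R'$. The condition $u(t)>R$ is open with respect to the initial point of the characteristic, and it persists as $t$ increases. By Lemma \ref{Lemescape} and compactness, there is $T$ such that $u(T)>R$ for all characteristics of $\cA$ starting in $\{|x|,|v|\le R'\}$. By the second item of Proposition \ref{ProLocal}, the same holds for the perturbed characteristics if $\varepsilon_0$ is small. Furthermore, $(f,A-\cA)$ is $O(\varepsilon_0)$ at time $T$ in the norms of Theorem \ref{ThBig}, and is supported in a fixed compact set.

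Let $(\tilde f,\tilde\phi)$ be the solution to \eqref{VW} on $[T,+\infty[$ with these data, given by Theorem \ref{ThBig}. Since $u$ increases along its characteristics, $\tilde f$ is supported in $\{u>R\}$, where $\cA$ vanishes. Thus $(\tilde f,\cA+\tilde\phi)$ also solves \eqref{VW}, and it coincides with $(f,A)$ by uniqueness. The first item follows.

Next, a wave satisfying the assumptions of Lemma \ref{Lemtrap} is unstable. Indeed, let $f_0\in C_c^\infty$ be nonzero at the initial point of the characteristic given by that lemma. For any $w_0$, there is a time $T$ at which $|V(T)|>w_0+1$. By Proposition \ref{ProLocal}, for all small $\varepsilon$, the solution arising from $\varepsilon f_0$ and the data of $\cA$ has momenta larger than $w_0$ at time $T$.

If $K=1$ and $\gamma>1/2$, there is $(u_\star,\omega_\star)$ such that $\Phi(u_\star,\omega_\star)\,q(\omega_\star)=\gamma\omega_\star$. Then $q(\omega_\star)$ is parallel to $\omega_\star$, so Lemma \ref{Lemtrap} applies. This proves the second item.

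If \eqref{N} holds, then $G(u,\omega)=\lambda\omega$ implies $\lambda=0$. Every free wave then has $\gamma=0$ and is stable. If \eqref{N} fails, write $\omega_\star=\sum_Ic_Iq_I(\omega_\star)$ for some $\omega_\star\in\Sp$. Take $\cA_I=c_Ir^{-1}(\psi(t-r)-\psi(t+r))$, where $\psi\in C_c^\infty(]-1,1[)$ and $\max\psi'>1/2$. Then $G(u,\omega_\star)=\psi'(u)\,\omega_\star$, so Lemma \ref{Lemtrap} applies and $\cA$ is unstable. This proves the third item.\qed

\begin{thebibliography}{99}
\bibitem{massless} L. Bigorgne. Sharp asymptotics for the solutions of the three-dimensional massless Vlasov--Maxwell system with small data. \emph{Ann. Henri Poincar\'e} 22, 2021.
\bibitem{scat} L. Bigorgne. Global existence and modified scattering for the solutions to the Vlasov--Maxwell system with a small distribution function. \emph{Anal. PDE} 18, 2025.
\bibitem{Big} L. Bigorgne. Global dynamics of Vlasov--wave systems without the null condition under exponential momentum decay. arXiv:2608.27053, 2026.
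\bibitem{BFJST} L. Bigorgne, D. Fajman, J. Joudioux, J. Smulevici and M. Thaller. Asymptotic stability of Minkowski space-time with non-compactly supported massless Vlasov matter. \emph{Arch. Ration. Mech. Anal.} 242, 2021.
\bibitem{Cal} S. Calogero. Global classical solutions to the 3D Nordstr\"om--Vlasov system. \emph{Comm. Math. Phys.} 266, 2006.
\bibitem{CR} S. Calogero and G. Rein. On classical solutions of the Nordstr\"om--Vlasov system. \emph{Comm. Partial Differential Equations} 28, 2003.
\bibitem{Chr} D. Christodoulou. Global solutions of nonlinear hyperbolic equations for small initial data. \emph{Comm. Pure Appl. Math.} 39, 1986.
\bibitem{FJS} D. Fajman, J. Joudioux and J. Smulevici. The stability of the Minkowski space for the Einstein--Vlasov system. \emph{Anal. PDE} 14, 2021.
\bibitem{GSch} R. Glassey and J. Schaeffer. On symmetric solutions of the relativistic Vlasov--Poisson system. \emph{Comm. Math. Phys.} 101, 1985.
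\bibitem{GS86} R. Glassey and W. Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \emph{Arch. Ration. Mech. Anal.} 92, 1986.
\bibitem{GS87} R. Glassey and W. Strauss. Absence of shocks in an initially dilute collisionless plasma. \emph{Comm. Math. Phys.} 113, 1987.
\bibitem{Hor} L. H\"ormander. \emph{Lectures on nonlinear hyperbolic differential equations}. Springer, 1997.
\bibitem{John} F. John. Blow-up for quasilinear wave equations in three space dimensions. \emph{Comm. Pure Appl. Math.} 34, 1981.
\bibitem{Kla} S. Klainerman. The null condition and global existence to nonlinear wave equations. \emph{Lectures in Appl. Math.} 23, 1986.
\bibitem{LT} H. Lindblad and M. Taylor. Global stability of Minkowski space for the Einstein--Vlasov system in the harmonic gauge. \emph{Arch. Ration. Mech. Anal.} 235, 2020.
\bibitem{Majda} A. Majda. \emph{Compressible fluid flow and systems of conservation laws in several space variables}. Springer, 1984.
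\bibitem{OAI} OpenAI. Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system. Preprint, September 2026.
\bibitem{Rein} G. Rein. Generic global solutions of the relativistic Vlasov--Maxwell system of plasma physics. \emph{Comm. Math. Phys.} 135, 1990.
\bibitem{Tay} M. Taylor. The global nonlinear stability of Minkowski space for the massless Einstein--Vlasov system. \emph{Ann. PDE} 3, 2017.
\bibitem{WY} D. Wei and S. Yang. On the 3D relativistic Vlasov--Maxwell system with large Maxwell field. \emph{Comm. Math. Phys.} 383, 2021.
\bibitem{Zhou} Y. Zhou. Blow up of solutions to the Cauchy problem for nonlinear wave equations. \emph{Chinese Ann. Math. Ser. B} 22, 2001.
\end{thebibliography}

\end{document}
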